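# The quantum Cauchy identity from Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the quantum Cauchy identity of Kirillov and Maeno. Its algebraic content is that certain explicit polynomials $F_w$ are orthogonal for the residue pairing. We observe that $\sum_w F_w(x)F_{w_0w}(x')$ is an $n\times n$ determinant, and that the three-term recurrence for tridiagonal determinants supplies a null vector of the matrix. Cramer's rule then gives orthogonality. A degree count and the positivity argument of Fomin, Gelfand and Postnikov identify the $F_w$ with the Schubert classes in quantum cohomology.

## 1. The theorem and earlier proofs

### Notation and classical facts

Fix $n\ge2$. Put $N=\binom n2$, $\rho=(n-1,\dots,1,0)$ and $x=(x_1,\dots,x_n)$. A *staircase monomial* is a monomial dividing $x^\rho$. Order monomials in $x$ first by degree, then lexicographically with $x_n>\dots>x_1$. For $w\in S_n$, let $\ell(w)$ be its length, $c(w)$ its code, $\partial_w$ its divided difference operator and $\mathfrak S_w$ its Schubert polynomial. Let $w_0$ be the longest permutation.

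We use the following classical facts [M].

* **(S1)** The staircase monomials form a basis of $\mathbb Z[x]$ over the symmetric polynomials. The $\mathfrak S_w$ form a $\mathbb Z$-basis of their $\mathbb Z$-span. Each $\mathfrak S_w$ is homogeneous of degree $\ell(w)$ with leading term $x^{c(w)}$, and $\mathfrak S_{w_0}=x^\rho$.
* **(S2)** We have $(\partial_u\mathfrak S_v)(0)=\delta_{u,v}$ and $\big(\partial_{w_0}(\mathfrak S_u\mathfrak S_v)\big)(0)=\delta_{v,w_0u}$. The operator $\partial_{w_0}$ is antisymmetrization followed by division by $\prod_{i<j}(x_i-x_j)$.
* **(S3)** $\prod_{i+j\le n}(x_i+y_j)=\sum_w\mathfrak S_w(x)\,\mathfrak S_{ww_0}(y)$.

Let $R=\mathbb Z[q_1,\dots,q_{n-1}]$. Give each $q_i$ degree 2 and all other variables degree 1. With $q_0=0$, $\Delta_{-1}=0$ and $\Delta_0=1$, define

$$\Delta_k(t)=(t+x_k)\,\Delta_{k-1}(t)+q_{k-1}\,\Delta_{k-2}(t)\qquad(1\le k\le n).\tag{1}$$

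These are the tridiagonal determinants of Givental and Kim. Write $\Delta_n=t^n+\tilde e_1t^{n-1}+\dots+\tilde e_n$ and set

$$A=R[x]/(\tilde e_1,\dots,\tilde e_n).$$

The staircase monomials $x^I$ form an $R$-basis of $A$. Indeed, the products $\tilde e_1^{\,m_1}\cdots\tilde e_n^{\,m_n}x^I$ form an $R$-basis of $R[x]$, because by (S1) their parts of top degree in $x$ do. Those with $m\ne0$ span the ideal.

Let $\operatorname{Res}:A\to R$ take the coefficient of $x^\rho$ in this basis. This is the Grothendieck residue used in [KM]. That residue is $R$-linear and homogeneous of degree $-N$, so it kills the other staircase monomials and takes its classical value 1 on $x^\rho$.

### Statement

Following [KM], put

$$\Phi(x,y)=\prod_{k=1}^{n-1}\Delta_k(y_{n-k}),\qquad F_w(x)=\partial^{(y)}_{ww_0}\Phi(x,y)\Big|_{y=0}.$$

Thus $\Phi$ is the top quantum double Schubert polynomial $\widetilde{\mathfrak S}_{w_0}(x,y)$.

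**Theorem.**

**(a)** $\displaystyle\sum_{w\in S_n}F_w(x)\,\mathfrak S_{ww_0}(y)=\Phi(x,y)$.

**(b)** $F_w$ is $x^{c(w)}$ plus an $R$-linear combination of smaller staircase monomials.

**(c)** $\operatorname{Res}(F_uF_v)=\delta_{v,w_0u}$ for all $u,v\in S_n$.

**(d)** Sending the $x_i$ to the standard Chern roots defines an isomorphism $A\to QH^*(Fl_n)$. It takes $\operatorname{Res}$ to integration and $F_w$ to the Schubert class $\sigma_w$.

Parts (b) and (c) are the Gram–Schmidt conditions by which [KM, Definition 5] defines the quantum Schubert polynomials. Part (d) is their geometric definition. So the $F_w$ are the quantum Schubert polynomials, which is Theorem C of [KM], and (a) is the quantum Cauchy identity, their Theorem B.

We include (d) for a further reason. Taken literally, conditions (b) and (c) do not determine a unique family (see §4). Part (d) shows that ours is the family intended in [KM].

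### Earlier proofs

The presentation $A\cong QH^*(Fl_n)$ is due to Givental and Kim [GK, K] and Ciocan-Fontanine [CF]. Ciocan-Fontanine also showed that the coefficients of $\Delta_k$, $k<n$, represent Schubert classes. The rest of the theorem has been proved in several ways.

* Kirillov and Maeno [KM, §7] use intersection theory on hyperquot schemes and the analysis of their boundary in [CF]. Chen [Ch] gives a simpler hyperquot argument, using Fulton's degeneracy locus formula for universal Schubert polynomials.
* Fomin, Gelfand and Postnikov [FGP] independently prove (c) by a combinatorial argument. Their tools include commuting operators and a straightening law for quantum elementary polynomials. They deduce (d) from (c), the results of [CF], and positivity.
* Buch [B1, B2] proves the quantum Monk and Pieri rules by explicitly finding the rational curves involved. He derives (d) from the Pieri rule.
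* Mare [Ma] obtains orthogonality, in all Lie types, from the self-adjointness of the quantum Chevalley operators. This requires a proof that those operators commute. To reach the polynomials $F_w$, one also needs the computation in [FGP] of the quantization of products of elementary polynomials.

The equivariant form of (d) is due to Anderson and Chen [AC] and Lam and Shimozono [LS].

### What is new

The contribution is the proof. To my knowledge, the determinant argument for (c) in §2 is new. It uses only recurrence (1), Cramer's rule and (S1)–(S3). It needs no geometry, quantization map, commuting operators, straightening, or quantum Monk or Pieri rule.

For (d) we assume only general properties of Gromov–Witten invariants. The needed results of [GK, CF] are reproved by a short degree count, and the final step is the positivity idea of [FGP]. We treat only complete flags of type A, the setting of [KM].

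## 2. Proof of (a), (b) and (c)

### Parts (a) and (b)

The polynomial $\Phi$ has degree at most $n-i$ in $x_i$ and in $y_i$. By (S1), it is a linear combination of the $\mathfrak S_{ww_0}(y)$, and by (S2) the coefficients are the $F_w$. This proves (a).

Each $F_w$ is homogeneous of degree $\ell(w)$ and is an $R$-linear combination of staircase monomials. At $q=0$, formula (S3) shows that $F_w$ becomes $\mathfrak S_w$. Hence

$$F_w=\mathfrak S_w+\big(\text{an $R$-linear combination of staircase monomials of degree}<\ell(w)\big).\tag{2}$$

This proves (b). It also shows that the $F_w$ form an $R$-basis of $A$, and that

$$F_{\mathrm{id}}=1,\qquad \operatorname{Res}F_w=\delta_{w,w_0}.\tag{3}$$

### Part (c)

Work in $A\otimes_RA$. Write $x$ and $x'$ for the variables of the two factors, and $\Delta_k'$ for $\Delta_k$ with $x$ replaced by $x'$. With $[t^j]$ denoting the coefficient of $t^j$, let

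$$M=\Big([t^j]\,\Delta_k(t)\Delta_k'(t)\Big)_{0\le j,k\le n-1},\qquad K=\det M.$$

**Step 1: $K=\sum_wF_w(x)F_{w_0w}(x')$.**

For any polynomials $f_0,\dots,f_{n-1}$ in one variable,

$$\det\big([t^j]f_k\big)_{0\le j,k\le n-1}=\partial^{(y)}_{w_0}\Big(\prod_{k=0}^{n-1}f_k(y_{n-k})\Big)\Big|_{y=0}.$$

By multilinearity it suffices to check this for $f_k=t^{m_k}$. If $(m_0,\dots,m_{n-1})$ is a permutation of $(0,\dots,n-1)$, both sides equal its sign. Otherwise both vanish.

Taking $f_k=\Delta_k\Delta'_k$ and using (a) and (S2), we get

$$K=\partial^{(y)}_{w_0}\big(\Phi(x,y)\Phi(x',y)\big)\Big|_{y=0}=\sum_wF_w(x)F_{w_0w}(x').$$

**Step 2: $(x_k-x_k')K=0$ for every $k$.**

Put $W_k=\Delta_k\Delta'_{k-1}-\Delta_{k-1}\Delta'_k$. Then $W_0=0$, and (1) gives

$$W_k=(x_k-x_k')\,\Delta_{k-1}\Delta'_{k-1}-q_{k-1}W_{k-1}.$$

Therefore

$$W_n=\sum_{k=1}^n v_k\,\Delta_{k-1}\Delta'_{k-1},\qquad v_k=(-1)^{n-k}q_kq_{k+1}\cdots q_{n-1}\,(x_k-x'_k).$$

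Over $A\otimes_RA$ we have $\Delta_n=\Delta'_n=t^n$, so $t^n$ divides $W_n$. The vanishing of the coefficients of $1,t,\dots,t^{n-1}$ says exactly that $Mv=0$.

Multiplying by the adjugate of $M$ gives $Kv_k=0$. Since $A\otimes_RA$ is free over the domain $R$, we may cancel $q_k\cdots q_{n-1}$.

**Step 3: conclusion.**

By Step 2, $f(x)K=f(x')K$ for every $f\in A$. Apply $\operatorname{Res}$ in the variables $x'$. By Step 1 and (3), the result is

$$f=\sum_w\operatorname{Res}(fF_{w_0w})\,F_w .$$

Take $f=F_u$ and compare coefficients in the basis $(F_w)$. This gives $\operatorname{Res}(F_uF_{w_0w})=\delta_{u,w}$, which is (c). ∎

Parts (a) and (c) also give Theorem 1 of [KM] at once:

$$\operatorname{Res}\big(\Phi(x,y)\Phi(x,z)\big)=\sum_w\mathfrak S_w(y)\,\mathfrak S_{w_0w}(z).$$

*Sources of the ideas.* The telescoping in Step 2 is the discrete Green identity, familiar from the Christoffel–Darboux formula. Step 3 is the usual way to read dual bases off a Bezoutian; compare [SS]. The sum in Step 1 appears in [KM, Corollary 1 and Remark 11], where it is interpreted as the diagonal class once the Cauchy identity is known. Writing it as $\det M$ lets us prove that property directly.

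## 3. Proof of (d)

### Standard facts

Let $X=Fl_n$, with tautological bundles $V_1\subset\dots\subset V_n$, and put $x_i=-c_1(V_i/V_{i-1})$. Classically, $H=H^*(X;\mathbb Z)$ has the basis $\sigma_w=\mathfrak S_w(x)$, and $\int\sigma_u\sigma_v=\delta_{v,w_0u}$. Juxtaposition of classes denotes the cup product. Put

$$C_k(t)=(t+x_1)\cdots(t+x_k)\in H[t],\qquad C_0=1,\quad C_{-1}=0.$$

Then $C_n=t^n$. For $k<n$, the coefficients of $C_k$ are Schubert classes pulled back from the Grassmannian $Gr(k,n)$.

A curve in $X$ has a degree $d=(d_1,\dots,d_{n-1})$, where $d_k\ge0$ is the degree on it of the Plücker class $x_1+\dots+x_k$. Put $d_0=d_n=0$ and $|d|=\sum d_k$. We use three general facts about the quantum product $*$ on $QH^*(X)=H\otimes R$; see [FP].

* **(Q1)** The product is $R$-bilinear, commutative, associative and graded, with unit 1. It reduces to the cup product at $q=0$. For $\alpha,\beta\in H$ we have $\int\alpha*\beta=\int\alpha\beta$.
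* **(Q2)** Its structure constants in the Schubert basis lie in $\mathbb Z_{\ge0}[q]$.
* **(Q3)** (Divisor axiom.) For $d\ne0$, let $T_d=(ev_2)_*ev_1^*$, where $ev_1,ev_2:\overline M_{0,2}(X,d)\to X$ are the evaluation maps. This moduli space has dimension $N+2|d|-1$, so $T_d$ lowers complex degree by $2|d|-1$. For $\alpha\in H$,
$$x_i*\alpha=x_i\alpha+\sum_{d\ne0}(d_i-d_{i-1})\,q^d\,T_d(\alpha).$$

Let $\varphi:R[x]\to QH^*(X)$ be the $R$-algebra homomorphism with $\varphi(x_i)=x_i$. All maps are extended linearly in $t$.

### Step 1: $\varphi(\Delta_k)=C_k$

Fix $0\le k<n$ and $d\neq0$. We compute $T_d(C_k)$ by a degree count, in the spirit of the induction in [GK, §4.5].

Let $j\le k$ be the largest index with $d_j=0$. Then $k-j\le|d|$. The subspace $V_j$ is constant along every stable map of degree $d$, so $ev_1^*C_j=ev_2^*C_j$. The projection formula gives

$$T_d(C_k)=C_j\cdot T_d\big((t+x_{j+1})\cdots(t+x_k)\big).$$

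For degree reasons this vanishes unless $2|d|-1\le k-j$. Together with $k-j\le|d|$, that forces $|d|=k-j=1$. So $k\geq1$, $j=k-1$, and $d$ is the $k$-th unit vector.

The curves of this degree are the fibres of the $\mathbb P^1$-bundle $X\to Y$ that forgets $V_k$. Thus $\overline M_{0,2}(X,d)=X\times_YX$, and $T_d(t+x_k)$ is the degree of $x_k$ on a fibre, which is 1. Hence $T_d(C_k)=C_{k-1}$ for this $d$.

Now (Q3) reads

$$(t+x_{k+1})*C_k=C_{k+1}-q_kC_{k-1}.$$

This is recurrence (1). Therefore $\varphi(\Delta_k)=C_k$ for all $k\le n$.

### Step 2: the presentation

Since $C_n=t^n$, the map $\varphi$ factors through $A$. By (2) and (Q1), $\varphi(F_w)$ is $\sigma_w$ plus an $R$-linear combination of classes $\sigma_v$ with $\ell(v)<\ell(w)$. So $\varphi:A\to QH^*(X)$ takes a basis to a basis and is an isomorphism. Also $\int\varphi(F_w)=\delta_{w,w_0}$, so $\int\circ\,\varphi=\operatorname{Res}$ by (3).

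### Step 3: $\varphi(F_w)=\sigma_w$

Here we follow the idea of [FGP, §4]. Write $\Phi=\sum_IE_I(x)\,y^I$, summed over the staircase monomials $y^I$. Define square matrices $a$ and $b$ by

$$E_I=\sum_wa_{Iw}F_w,\qquad \varphi(E_I)=\sum_wb_{Iw}\sigma_w.$$

By (a), $a_{Iw}=[y^I]\,\mathfrak S_{ww_0}(y)$. So $a$ is an invertible integer matrix, by (S1).

By Step 1, each $\varphi(E_I)$ is a quantum product of Schubert classes. By (Q2), $b$ has entries in $\mathbb Z_{\ge0}[q]$. By Step 2, $b|_{q=0}=a$. Thus $b=a+r$, where both $a$ and $r$ have entries in $\mathbb Z_{\ge0}[q]$.

Let $P=(\delta_{v,w_0u})_{u,v}$. By (c) and (Q1), the equalities $\operatorname{Res}(E_IE_J)=\int\varphi(E_I)*\varphi(E_J)$ say that $aPa^{\mathsf T}=bPb^{\mathsf T}$. That is,

$$rPa^{\mathsf T}+aPr^{\mathsf T}+rPr^{\mathsf T}=0.$$

All three terms have nonnegative coefficients, so $rPa^{\mathsf T}=0$ and hence $r=0$. Since $b=a$ is invertible, $\varphi(F_w)=\sigma_w$ for all $w$. ∎

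This completes the proof of the theorem.

## 4. Two complements

### The Gram–Schmidt definition needs a normalization

For $n=3$, replace $F_{s_2s_1}=x_1^2-q_1$ and $F_{w_0}=x_1^2x_2+q_1x_1$ by

$$F_{s_2s_1}+q_1F_{\mathrm{id}}=x_1^2,\qquad F_{w_0}-q_1F_{s_2}=x_1^2x_2-q_1x_2,$$

and keep the other four polynomials. The new family satisfies (b). It also satisfies (c), because $w_0s_2=s_2s_1$ and the two new cross terms cancel. It does not satisfy (a), since (a) determines the $F_w$.

So the Cauchy identity cannot hold for every family satisfying (b) and (c). Part (d) fixes the normalization geometrically.

Step 3 of §3 also fixes it algebraically. That argument shows that $(F_w)$ is the only $R$-basis of $A$ that reduces to $(\mathfrak S_w)$ at $q=0$, satisfies (c), and expands every $E_I$ with coefficients in $\mathbb Z_{\ge0}[q]$.

### The equivariant statement

Put $\widetilde{\mathfrak S}_w(x,y)=\partial^{(y)}_{ww_0}\Phi(x,y)$. At $q=0$ this is the double Schubert polynomial $\mathfrak S_w(x,y)$. Let $T\subset G=GL_n$ be the diagonal torus. With the appropriate order and signs for the equivariant parameters $\tau_1,\dots,\tau_n$, the equivariant Schubert classes in $H_T^*(X)$ are $\sigma_w^T=\mathfrak S_w(x,\tau)$ [F].

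**Corollary** ([AC, LS]). *The polynomial $\widetilde{\mathfrak S}_w(x,\tau)$ represents $\sigma^T_w$ in $QH_T^*(X)$.*

*Proof.* Take $m=n+N$. Apply (a), (d) and (S3) to $Fl_m$. They show that $\Delta_1(z_1)\cdots\Delta_{m-1}(z_{m-1})$, evaluated with the quantum product, equals the cup product $C_1(z_1)\cdots C_{m-1}(z_{m-1})$. Take leading coefficients in $z_n,\dots,z_{m-1}$ and rename the other variables. In $QH^*(Fl_m)[y]$ we obtain:

$$\Phi(x,y)\ \text{ evaluates to the cup product }\prod_{i+j\le n}(x_i+y_j).\tag{4}$$

Forgetting $V_1,\dots,V_{n-1}$ exhibits $Fl_m$ as the bundle with fibre $X$ associated with the frame bundle of $V_n$. Stable maps with $d_n=\dots=d_{m-1}=0$ lie in its fibres. Their moduli space is therefore the associated bundle with fibre $\overline M_{0,3}(X,d)$.

The equivariant quantum product is defined by pulling back and pushing forward on such associated bundles [K]. Hence the natural map $H_G^*(X)=\mathbb Z[x_1,\dots,x_n]\to H^*(Fl_m)$ extends $R$-linearly to a ring homomorphism

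$$QH^*_G(X)\longrightarrow QH^*(Fl_m)/(q_n,\dots,q_{m-1}).$$

By (S1) for $S_m$, it is injective in degrees at most $m-n=N$. So (4) holds in $QH_G^*(X)[y]$, and hence in $QH^*_T(X)[y]$. Apply $\partial^{(y)}_{ww_0}$ and set $y=\tau$. ∎
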